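\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor,enumerate}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=violet]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\Pan}{Pan}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\biCamb}{biCamb}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\D}{\mathcal D}
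\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[Rowmotion on BiCambrian Lattices and Brauer Tree Algebras]{Rowmotion on BiCambrian Lattices of All Types and on Torsion Classes of Brauer Tree Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas and Williams conjectured that, in the coincidental types, rowmotion has the same orbit structure on the bipartite biCambrian lattice as on the order ideals of the doubled root poset. Defant and Lin proved this one type at a time and asked for a conceptual, type-independent proof. We show that the restriction on the type is unnecessary: we construct an equivariant bijection for every finite irreducible Coxeter group other than $H_4$, which has no root poset. The argument is type-independent apart from one input, the Armstrong--Stump--Thomas bijection between nonnesting and noncrossing partitions. We also prove that the coincidental types are exactly those in which rowmotion has order $2h-2$. Finally, we trace the periodicity in type $A$ to Green's walk around a Brauer tree. For every Brauer tree algebra, and hence for every block with a nontrivial cyclic defect group, rowmotion on torsion classes is conjugate to the cyclic shift on balanced binary words and exhibits the cyclic sieving phenomenon.
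\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A central operator in dynamical algebraic combinatorics is \dfn{rowmotion}. In its classical form, it sends an order ideal $I$ of a finite poset to the order ideal whose complement has $\max(I)$ as its set of minimal elements. Order ideals form a distributive lattice, and work of Barnard \cite{Barnard} and of Thomas and Williams \cite{TW} extends rowmotion to many lattices that are not distributive. These include Tamari lattices, Cambrian lattices, all quotients of the weak order on a finite Coxeter group, and all finite lattices of torsion classes.

Several of these lattices have the same dynamics as a distributive lattice that looks quite different. The first example comes from Coxeter--Catalan combinatorics. Rowmotion on a Cambrian lattice is Kreweras complementation on noncrossing partitions, and Armstrong, Stump, and Thomas \cite{AST}, in proving conjectures of Panyushev \cite{Panyushev}, matched Kreweras complementation with rowmotion on the order ideals of the root poset. Defant and Lin \cite{DL} determined the orbit structure for $m$-Tamari lattices. More recently, Adenbaum et al.\ \cite{Adenbaum} showed that rowmotion behaves identically on all alt $\nu$-Tamari lattices for a fixed $\nu$, which settled the conjectures from \cite{TW,DL} about rational Tamari lattices.

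Another example comes from the Coxeter--biCatalan combinatorics of Barnard and Reading \cite{BR}. They attached to a finite Coxeter group $W$ a \emph{bipartite biCambrian lattice}, and they showed that it has as many elements as the \emph{doubled root poset} of $W$ has order ideals. Thomas and Williams \cite{TW} conjectured that the two rowmotion operators have the same orbit structure when $W$ is of \dfn{coincidental type}, meaning type $A_n$, $B_n$, $H_3$, or $I_2(m)$. In those types the doubled root poset is minuscule, so its orbits are known. Defant and Lin \cite{DL} proved the conjecture using a case analysis of permutations in type $A$, folding in type $B$, a direct calculation in type $I_2(m)$, and a computer in type $H_3$. They closed their article by asking for a conceptual proof that does not depend on the type.

Our main result, \cref{thm:main}, shows that the phenomenon has nothing to do with minuscule posets. The two operators are conjugate for every Weyl group, including types $D_n$, $E_6$, $E_7$, $E_8$, and $F_4$, and also in types $H_3$ and $I_2(m)$. The reason is that both dynamical systems are assembled in the same way from smaller ones. A state consists of a splitting $S=P\sqcup Q$ of the simple reflections, together with a Catalan object for each of the parabolic subgroups $W_P$ and $W_Q$. Rowmotion runs the Catalan dynamics forward on one part and backward on the other. The decomposition by supports underlies the enumeration in \cite{BR}, and our geometric version of it is a Coxeter-theoretic analogue of Aoki's sign decomposition for algebras with radical square zero \cite{AokiSign}. What is new is that it is compatible with rowmotion.

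This assembly makes no use of the classification of Coxeter groups. To match the Catalan pieces, however, we quote the theorem of Armstrong, Stump, and Thomas. Its statement is uniform, but its proof in \cite{AST} is case-by-case and uses a computer for the exceptional Weyl groups. We verify its analogue in types $H_3$ and $I_2(m)$ by hand. Some input of this kind is to be expected, since Barnard and Reading observed that a well-behaved uniform bijection in the doubled setting would produce one in the ordinary setting.

Although the conjugacy holds in all types, the familiar periodicity does not. We will prove in \cref{thm:order} that rowmotion on the bipartite biCambrian lattice has order $2h-2$, where $h$ is the Coxeter number, if and only if $W$ is of coincidental type.

Our last result explains where the period comes from in type $A$. The bipartite biCambrian lattice of type $A_n$ is the lattice of torsion classes of the Brauer tree algebra of a path with $n$ edges (see \cite{DIRRT}). We will show in \cref{thm:brauer} that for an \emph{arbitrary} Brauer tree with $n$ edges, rowmotion on torsion classes is conjugate to the cyclic shift on words with $n$ zeros and $n$ ones. The shift is one step of Green's walk around the tree \cite{Green}. Paths recover the type-$A$ theorem of Defant and Lin, with a proof independent of \cite{AST}. Stars give the cyclic Tamari lattices, whose rowmotion orbits were found by Barkley and Defant \cite{BD}. For general trees, the number $\binom{2n}{n}$ of torsion classes was found by Asashiba, Mizuno, and Nakashima \cite{AMN} and by Aoki \cite{AokiBrauer}.

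\cref{sec:background} reviews rowmotion and lattice congruences, and \cref{sec:objects} introduces the main objects and states the main theorem. In \cref{sec:describing}, we describe rowmotion on bipartite biCambrian lattices for all finite Coxeter groups. \cref{sec:bijection} constructs the equivariant bijection, and \cref{sec:noncrystal} supplies the input needed in types $H_3$ and $I_2(m)$. \cref{sec:order} concerns the order of rowmotion. \cref{sec:brauer}, which is independent of \cref{sec:objects,sec:describing,sec:bijection,sec:noncrystal,sec:order}, treats Brauer tree algebras. We list some open problems in \cref{sec:future}.

\section{Background}\label{sec:background}

\subsection{Rowmotion on Semidistributive Lattices}
All posets in this article are finite. Let $L$ be a semidistributive lattice. For each cover relation $x\lessdot y$, the set $\{z\in L:z\vee x=y\}$ has a minimum element. This element is join-irreducible, and we call it the \dfn{label} of the cover. Write $\D(x)$ for the set of labels of covers $x'\lessdot x$, and write $\U(x)$ for the set of labels of covers $x\lessdot x'$. The maps $\D$ and $\U$ are injective and have the same image \cite{Barnard}, so the equation
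\[\U(\row(x))=\D(x)\]
defines a bijection $\row\colon L\to L$, called \dfn{rowmotion}. If $L$ is the lattice $\mathcal J(Z)$ of order ideals of a poset $Z$, then we may identify labels with elements of $Z$. In that case, $\D(I)=\max(I)$ and $\U(I)=\min(Z\setminus I)$.

\begin{lemma}\label{lem:criterion}
Let $\Theta\colon L\to L'$ be a bijection between semidistributive lattices. Suppose there is a function $\lambda$ such that $\D(\Theta(x))=\lambda(\D(x))$ and $\U(\Theta(x))=\lambda(\U(x))$ for all $x\in L$. Then $\Theta\circ\row=\row\circ\,\Theta$.
\end{lemma}

\begin{proof}
We have $\U(\Theta(\row(x)))=\lambda(\U(\row(x)))=\lambda(\D(x))=\D(\Theta(x))$.
\end{proof}

\subsection{Lattice Congruences}\label{subsec:congruences}
A congruence on $L$ \dfn{contracts} a cover if its two ends are congruent. It contracts a join-irreducible element if it contracts the unique cover below that element. We use the following standard facts \cite{ReadingRegions}. The quotient lattice is semidistributive, and its join-irreducible elements are identified with the uncontracted join-irreducible elements of $L$. Every uncontracted cover of $L$ descends to a cover of the quotient with the same label, and every cover of the quotient arises in this way. Thus, for a congruence class $x$, the set $\D(x)$ consists of the labels of the covers $w'\lessdot w$ of $L$ with $w\in x$ and $w'\notin x$. The set $\U(x)$ is described dually.

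\subsection{Cyclic Sieving and Homomesy}
Let $f$ be a permutation of order $\omega$ of a finite set $Z$. The triple $(Z,f,F(q))$ exhibits the \dfn{cyclic sieving phenomenon} \cite{RSW} if $f^d$ has exactly $F(e^{2\pi id/\omega})$ fixed points for every $d$. A statistic on $Z$ is \dfn{homomesic} \cite{PR} if all orbits of $f$ give it the same average. The \dfn{down-degree} of an element $x$ of a semidistributive lattice is $|\D(x)|$.

\section{BiCambrian Lattices and Doubled Root Posets}\label{sec:objects}

\subsection{Noncrossing Partitions}
Let $(W,S)$ be a finite Coxeter system of rank $n$, with identity $e$, root system $\Phi$, and positive roots $\Phi^+$. We often identify $s\in S$ with its simple root $\alpha_s$. The \dfn{support} $\supp(F)\subseteq S$ of a set $F$ of roots consists of the simple roots that occur in the expansion of some element of $F$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$.

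For $u\in W$, let $\Mov(u)$ be the image of $u-1$ in the span of $\Phi$. Let $\Pi(u)\subseteq\Phi^+$ be the simple system of the root system $\Phi\cap\Mov(u)$; it is a basis of $\Mov(u)$. The \dfn{absolute order} is defined by $u\leq_T w$ if $\dim\Mov(u)+\dim\Mov(u^{-1}w)=\dim\Mov(w)$. For a Coxeter element $c$, put $\NC(W,c)=\{u\in W:u\leq_T c\}$. The reflection in a root $\beta$ lies below $u$ if and only if $\beta\in\Mov(u)$. For $u,w\in\NC(W,c)$, we have $u\leq_T w$ if and only if $\Mov(u)\subseteq\Mov(w)$ (see \cite[Chapter~2]{Armstrong}). In particular, $\Pi$ is injective on $\NC(W,c)$. \dfn{Kreweras complementation} is the permutation $u\mapsto cu^{-1}$ of $\NC(W,c)$. Its square is conjugation by $c$.

\subsection{BiCambrian Lattices}
We regard a root $\beta=\sum_s b_s\alpha_s$ as the linear form $\beta(v)=\sum_s b_sv_s$ on $\RR^S$. The elements of $W$ correspond to the chambers of the arrangement of the hyperplanes $\beta=0$, with $e$ corresponding to the positive orthant. A cover in the right weak order is a pair of adjacent chambers. We say the cover \dfn{crosses} $\beta\in\Phi^+$ if the hyperplane $\beta=0$ separates the two chambers; then $\beta$ is positive on the lower chamber.

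Each Coxeter element $c$ determines the \dfn{$c$-Cambrian congruence} on the weak order \cite{ReadingCambrian}. The next theorem contains everything we need to know about it. See \cite{ReadingClusters} and \cite[Theorems~6.3 and~8.3]{RS}, and see \cite{STW,TW} for the description of the upper walls by Kreweras complementation.

\begin{theorem}\label{thm:cambrian}
Let $c$ be a Coxeter element of $W$.
\begin{enumerate}[(a)]
\item The classes of the $c$-Cambrian congruence are indexed by $\NC(W,c)$. For each $u\in\NC(W,c)$, the set $\Pi(u)\sqcup\Pi(cu^{-1})$ is a basis of the span of $\Phi$, and the class indexed by $u$ consists of the chambers in the simplicial cone
\[\{v\in\RR^S:\beta(v)\leq0\text{ for }\beta\in\Pi(u),\ \ \beta(v)\geq0\text{ for }\beta\in\Pi(cu^{-1})\}.\]
\item For each $\beta\in\Phi^+$, there is a unique uncontracted join-irreducible element $j_c(\beta)$ whose lower cover crosses $\beta$. It is the label of every uncontracted cover that crosses $\beta$.
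\end{enumerate}
\end{theorem}

The class indexed by $e$ is the single chamber $e$, so $j_c(\alpha_s)=s$ for all $s\in S$.

From now on, fix a bipartition $S=X\sqcup Y$ of the Coxeter diagram. For $J\subseteq S$, define
\[x_J=\prod_{s\in X\cap J}s,\qquad y_J=\prod_{s\in Y\cap J}s,\qquad c_J=x_Jy_J,\qquad c=c_S.\]
The \dfn{bipartite biCambrian lattice} $\biCamb(W)$ is the quotient of the weak order by the common refinement of the $c$-Cambrian and $c^{-1}$-Cambrian congruences. It does not change if we exchange $X$ and $Y$. We abbreviate $j^+=j_c$ and $j^-=j_{c^{-1}}$.

\subsection{Doubled Root Posets}
If $W$ is a Weyl group, its \dfn{root poset} $R$ is the set of positive roots of a crystallographic root system for $W$, with $\beta\leq\gamma$ when $\gamma-\beta$ is a nonnegative combination of simple roots. In types $I_2(m)$ and $H_3$, we use Armstrong's root posets \cite[Section~5.4.1]{Armstrong}, which are recalled in \cref{sec:noncrystal}. In each case, the minimal elements of $R$ are identified with $S$, and the support of an element is the set of minimal elements weakly below it. The elements supported in $J$ form an order ideal $R_J$, which is the root poset of $W_J$.

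The \dfn{doubled root poset} $\widehat R$ is obtained from a copy $\{\beta^+:\beta\in R\}$ of $R$ and a copy $\{\beta^-:\beta\in R\}$ of the dual of $R$ by identifying $s^+$ with $s^-$ for each $s\in S$. Its order is generated by the orders on the two copies. Thus, $\beta^-\leq\gamma^+$ if and only if the supports of $\beta$ and $\gamma$ intersect.

The next three sections are devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $W$ be a finite irreducible Coxeter group that is not of type $H_4$. There is a bijection $\Theta\colon\mathcal J(\widehat R)\to\biCamb(W)$ such that $\Theta\circ\row=\row\circ\,\Theta$.
\end{theorem}

\section{Describing Rowmotion on BiCambrian Lattices}\label{sec:describing}

In this section, $W$ is an arbitrary finite Coxeter group. For $J\subseteq S$, let
\[\C_J=\{\Pi(u):u\in\NC(W_J,c_J)\},\]
and define the bijection $K_J\colon\C_J\to\C_J$ by $K_J(\Pi(u))=\Pi(c_Ju^{-1})$.

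\begin{lemma}\label{lem:local}
Let $s\in J$, and let $J'=J\setminus\{s\}$. Then
\[\{F\in\C_J:s\notin\supp(F)\}=\C_{J'}\quad\text{and}\quad\{F\in\C_J:s\in F\}=\{F\cup\{s\}:F\in\C_{J'}\}.\]
Moreover, if $J=P\sqcup N$ and $F\in\C_P$, then
\begin{equation}\label{eq:K}
K_J\bigl(F\cup(Y\cap N)\bigr)=K_P(F)\cup(X\cap N).
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds because $c_{J'}\leq_Tc_J$ and $\Mov(c_{J'})$ is the span of $J'$.

We claim that
\begin{equation}\label{eq:Pi}
\Pi(su)=\Pi(us)=\Pi(u)\cup\{s\}\quad\text{for all }u\in W_{J'}.
\end{equation}
Indeed, both $su$ and $us$ have moved space $\Mov(u)\oplus\RR\alpha_s$. Let $\Psi$ be the set of positive roots in this space. The root $\alpha_s$ spans an extreme ray of the cone generated by $\Psi$. The elements of $\Psi$ in which $\alpha_s$ does not occur generate a face of this cone, and they are the positive roots in $\Mov(u)$. Hence, the elements of $\Pi(u)$ also span extreme rays. Counting dimensions proves \eqref{eq:Pi}.

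Suppose $s\in X$, so that $c_J=sc_{J'}$. The elements $w$ with $s\leq_Tw\leq_Tc_J$ are the products $su$ with $u\leq_Tc_{J'}$. Also, $c_Ju^{-1}=s(c_{J'}u^{-1})$. Now suppose $s\in Y$, so that $c_J=c_{J'}s$. The elements $w$ with $s\leq_Tw\leq_Tc_J$ are the products $us$ with $u\leq_Tc_{J'}$. Also, $c_J(us)^{-1}=c_{J'}u^{-1}$. In both cases, \eqref{eq:Pi} gives the second equality in the statement, as well as \eqref{eq:K} for $N=\{s\}$. The general case of \eqref{eq:K} follows by induction on $|N|$.
\end{proof}

\begin{definition}
An element $F\in\C_J$ is \dfn{positive} in $\C_J$ if $X\cap J\subseteq\supp(F)$ and $F\cap Y=\emptyset$.
\end{definition}

By \cref{lem:local}, $F$ fails to be positive exactly when it has the form $F'\cup(Y\cap\{s\})$ for some $s\in J$ and $F'\in\C_{J\setminus\{s\}}$. Furthermore, every $F\in\C_J$ can be written uniquely as
\begin{equation}\label{eq:decomp}
F=F_0\cup(Y\cap N),\quad\text{where }J=P\sqcup N\text{ and }F_0\text{ is positive in }\C_P.
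\end{equation}
Explicitly, $N=\bigl((X\cap J)\setminus\supp(F)\bigr)\cup(Y\cap F)$.

For $F\in\C_J$, let $C_J(F)\subseteq\RR^J$ be the cone on which the roots in $F$ are nonpositive and the roots in $K_J(F)$ are nonnegative. By \cref{thm:cambrian}, these cones \dfn{tile} $\RR^J$, meaning that they cover it and have disjoint nonempty interiors. We also need the orthant
\[O_J=\{v\in\RR^J:v_s\leq0\text{ for }s\in X\cap J,\ \ v_s\geq0\text{ for }s\in Y\cap J\}.\]

\begin{lemma}\label{lem:orthant}
If $J=P\sqcup N$ and $F\in\C_P$, then
\[C_J\bigl(F\cup(Y\cap N)\bigr)=C_P(F)\times(-O_N).\]
If $F$ is positive in $\C_J$, then $C_J(F)\subseteq O_J$.
\end{lemma}

\begin{proof}
The first statement is a restatement of \eqref{eq:K}. Apply it with $N=\{s\}$. As $F'$ ranges over $\C_{J\setminus\{s\}}$, the cones $C_J(F'\cup(Y\cap\{s\}))$ tile the half-space $\RR^{J\setminus\{s\}}\times(-O_{\{s\}})$. Therefore, every other cone $C_J(F)$ lies in the opposite half-space. If $F$ is positive, then this conclusion applies to every $s\in J$.
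\end{proof}

We can now describe all elements of the biCambrian lattice together with their labels.

\begin{theorem}\label{thm:structure}
The elements of $\biCamb(W)$ are indexed by the triples $(P,F,H)$ such that $P\subseteq S$, $F$ is positive in $\C_P$, and $H$ is positive in $\C_Q$, where $Q=S\setminus P$. The element $x=x(P,F,H)$ consists of the chambers in the simplicial cone $C_P(F)\times(-C_Q(H))$, and
\[\D(x)=j^+(F)\cup j^-(K_Q(H)),\qquad\U(x)=j^+(K_P(F))\cup j^-(H).\]
\end{theorem}

\begin{proof}
By \eqref{eq:decomp} and \cref{lem:orthant}, the $c$-Cambrian cones are the cones $C_P(F)\times(-O_Q)$ with $F$ positive in $\C_P$. The $c^{-1}$-Cambrian cones are the negatives of the $c$-Cambrian cones. To see this, apply \cref{thm:cambrian} to $uc^{-1}\in\NC(W,c^{-1})$, where $u\in\NC(W,c)$, and note that $\Pi(uc^{-1})=\Pi(cu^{-1})$ and $\Pi(c^{-1}(uc^{-1})^{-1})=\Pi(u)$. Thus, the $c^{-1}$-Cambrian cones are the cones $O_P\times(-C_Q(H))$ with $H$ positive in $\C_Q$.

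The cones of either kind that are indexed by $P$ lie in the orthant $O_P\times(-O_Q)$, and different sets $P$ give different orthants. So two cones of different kinds can share a chamber only if they have the same $P$. In that case,
\[\bigl(C_P(F)\times(-O_Q)\bigr)\cap\bigl(O_P\times(-C_Q(H))\bigr)=C_P(F)\times(-C_Q(H)),\]
which is a full-dimensional simplicial cone. This proves the description of the elements.

The facets of this cone correspond to the $n$ roots in $F\sqcup K_P(F)\sqcup H\sqcup K_Q(H)$. Each cover of the weak order with exactly one end in $x$ passes through a facet, and some such cover passes through each facet. Consider one that passes through the facet of $\beta$. The class $x$ contains the upper end of the cover if and only if $\beta$ is nonpositive on the cone, that is, if and only if $\beta\in F\cup K_Q(H)$. If $\beta\in F\cup K_P(F)$, then the cover leaves the $c$-Cambrian cone $C_P(F)\times(-O_Q)$, so its label is $j^+(\beta)$ by \cref{thm:cambrian}. If $\beta\in H\cup K_Q(H)$, then the cover leaves the $c^{-1}$-Cambrian cone, so its label is $j^-(\beta)$. The formulas now follow from \cref{subsec:congruences}.
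\end{proof}

Barnard and Reading conjectured that these cones are simplicial and proved it in types $A$ and $B$; an algebraic approach in the simply-laced types appears in \cite{DIRRT}. Simpliciality has the following dynamical consequence.

\begin{corollary}\label{cor:homomesy}
For every finite Coxeter group $W$ of rank $n$, the down-degree statistic is homomesic for rowmotion on $\biCamb(W)$, with average $n/2$.
\end{corollary}

\begin{proof}
We have $|\D(x)|+|\U(x)|=n$ for all $x$. The statistics $|\D|$ and $|\U|$ have the same sum along each orbit because $\U(\row(x))=\D(x)$.
\end{proof}

\section{An Equivariant Bijection}\label{sec:bijection}

We now assume that $W$ has a root poset $R$. Let $\A_J$ be the set of antichains of $R_J$, and write $\langle A\rangle$ for the order ideal of $R$ generated by an antichain $A$. We say $A\in\A_J$ is \dfn{full} in $\A_J$ if $\supp(A)=J$. The \dfn{Panyushev map} is the bijection $\Pan_J\colon\A_J\to\A_J$ given by $\Pan_J(A)=\min(R_J\setminus\langle A\rangle)$. Suppose $J=P\sqcup N$. Every element of $R_J\setminus R_P$ lies weakly above an element of $N$, so
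\begin{equation}\label{eq:Pan}
\Pan_J(A)=\Pan_P(A)\cup N\quad\text{for all }A\in\A_P.
\end{equation}
Note also that if $A$ is full in $\A_J$, then $\Pan_J(A)$ contains no element of $S$.

The following proposition is the counterpart of \cref{thm:structure}. For $A\subseteq R$, we write $A^\pm=\{\beta^\pm:\beta\in A\}$.

\begin{proposition}\label{prop:ideals}
The order ideals of $\widehat R$ are indexed by the triples $(P,A,B)$ such that $P\subseteq S$, $A$ is full in $\A_P$, and $B$ is full in $\A_Q$, where $Q=S\setminus P$. The order ideal $I=I(P,A,B)$ is $\langle A\rangle^+\cup(R\setminus\langle B\rangle)^-$, and
\[\D(I)=A^+\cup\Pan_Q(B)^-,\qquad\U(I)=\Pan_P(A)^+\cup B^-.\]
\end{proposition}

\begin{proof}
A subset $I\subseteq\widehat R$ is an order ideal if and only if $\{\beta:\beta^+\in I\}$ and $\{\beta:\beta^-\notin I\}$ are order ideals of $R$. These two order ideals meet $S$ in the complementary sets $P=I\cap S$ and $Q$, and there is no other constraint on them. This gives the indexing.

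Everything above $\beta^+$ lies in the upper copy of $R$, so $\beta^+$ is maximal in $I$ if and only if $\beta\in A$. If $\beta\notin S$, then all elements covering $\beta^-$ lie in the lower copy. Hence, $\beta^-$ is maximal in $I$ if and only if $\beta\in\Pan_S(B)$. By \eqref{eq:Pan}, we have $\Pan_S(B)\setminus S=\Pan_Q(B)$. This proves the formula for $\D(I)$. The formula for $\U(I)$ follows by turning $\widehat R$ upside down.
\end{proof}

To compare \cref{thm:structure,prop:ideals}, we need bijections between $\A_J$ and $\C_J$ that respect both the dynamics and the passage to parabolic subgroups.

\begin{definition}
A family of bijections $\theta_J\colon\A_J\to\C_J$, indexed by the subsets $J\subseteq S$, is \dfn{compatible} if the following hold.
\begin{enumerate}
\item[(C1)] We have $\theta_J\circ\Pan_J=K_J\circ\theta_J$ for all $J$.
\item[(C2)] If $J=P\sqcup N$ and $A\in\A_P$, then $\theta_J(A)=\theta_P(A)\cup(Y\cap N)$.
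\end{enumerate}
\end{definition}

It suffices to check (C2) when $P=\supp(A)$, since the general case follows by applying this special case to both $J$ and $P$. We state the next theorem for the bipartite Coxeter elements $c_J^{-1}=y_Jx_J$.

\begin{theorem}[{\cite[Main Theorem]{AST}}]\label{thm:AST}
Let $W$ be a Weyl group. There are bijections \linebreak $a_J\colon\A_J\to\NC(W_J,y_Jx_J)$, for $J\subseteq S$, such that every $A\in\A_J$ satisfies
\[a_J(\Pan_J(A))=y_Jx_J\,a_J(A)^{-1}\quad\text{and}\quad a_J(A)=y_{J\setminus\supp(A)}\,a_{\supp(A)}(A).\]
\end{theorem}

\begin{corollary}\label{cor:weyl}
Every Weyl group admits a compatible family.
\end{corollary}

\begin{proof}
Let $b_J(A)=y_Ja_J(A)y_J$. Conjugation by $y_J$ sends $y_Jx_J$ to $c_J$. Hence, $b_J$ is a bijection onto $\NC(W_J,c_J)$, and $b_J(\Pan_J(A))=c_Jb_J(A)^{-1}$. If $P=\supp(A)$ and $N=J\setminus P$, then
\[b_J(A)=y_Py_N\cdot y_Na_P(A)\cdot y_Py_N=b_P(A)\,y_N.\]
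By \eqref{eq:Pi}, the maps $\theta_J=\Pi\circ b_J$ form a compatible family.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $(\theta_J)$ be a compatible family.
\begin{enumerate}[(a)]
\item An antichain $A$ is full in $\A_J$ if and only if $\theta_J(A)$ is positive in $\C_J$.
\item If $J=P\sqcup M$ and $A\in\A_P$, then $\theta_J(A\cup M)=\theta_P(A)\cup(X\cap M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C2), the map $\theta_J$ sends $\A_{J\setminus\{s\}}$ onto $\{F\cup(Y\cap\{s\}):F\in\C_{J\setminus\{s\}}\}$. Taking the union over $s\in J$ and then passing to complements proves (a). For (b), write $A=\Pan_P(A_0)$. Then \eqref{eq:Pan}, (C1), (C2), and \eqref{eq:K} give
\[\theta_J(A\cup M)=\theta_J(\Pan_J(A_0))=K_J\bigl(\theta_P(A_0)\cup(Y\cap M)\bigr)=\theta_P(A)\cup(X\cap M).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:bijection}
Suppose $W$ admits a compatible family $(\theta_J)$. Then the formula
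\[\Theta\bigl(I(P,A,B)\bigr)=x\bigl(P,\theta_P(A),\theta_{S\setminus P}(B)\bigr)\]
defines a bijection $\Theta\colon\mathcal J(\widehat R)\to\biCamb(W)$ that commutes with rowmotion.
\end{theorem}

\begin{proof}
The map $\Theta$ is a bijection by \cref{thm:structure}, \cref{prop:ideals}, and \cref{lem:theta}(a). We will apply \cref{lem:criterion}.

Let $E$ be an antichain of $\widehat R$. Write $E=E_1^+\sqcup E_2^-\sqcup M$, where $M=E\cap S$ and $E_1,E_2\subseteq R\setminus S$. Let $P_i=\supp(E_i)$. The sets $P_1$, $P_2$, and $M$ are pairwise disjoint because $E$ is an antichain. Let $N=S\setminus(P_1\cup P_2\cup M)$, and define
\[\lambda(E)=j^+\bigl(\theta_{P_1}(E_1)\bigr)\cup j^-\bigl(\theta_{P_2}(E_2)\bigr)\cup(X\cap M)\cup(Y\cap N).\]

Now let $I=I(P,A,B)$ and $Q=S\setminus P$, and take $E=\D(I)=A^+\cup\Pan_Q(B)^-$. Since $\Pan_Q(B)$ contains no element of $S$, we have
\[A=E_1\sqcup M,\qquad P=P_1\sqcup M,\qquad\Pan_Q(B)=E_2,\qquad Q=P_2\sqcup N.\]
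\cref{lem:theta}(b) gives $\theta_P(A)=\theta_{P_1}(E_1)\cup(X\cap M)$. Conditions (C1) and (C2) give
\[K_Q(\theta_Q(B))=\theta_Q(E_2)=\theta_{P_2}(E_2)\cup(Y\cap N).\]
Because $j^+(s)=j^-(s)=s$ for all $s\in S$, \cref{thm:structure} yields
\[\lambda(\D(I))=j^+\bigl(\theta_P(A)\bigr)\cup j^-\bigl(K_Q(\theta_Q(B))\bigr)=\D(\Theta(I)).\]

Next, take $E=\U(I)=\Pan_P(A)^+\cup B^-$. This time $B=E_2\sqcup M$, $Q=P_2\sqcup M$, $\Pan_P(A)=E_1$, and $P=P_1\sqcup N$. The same three facts give
\[\lambda(\U(I))=j^+\bigl(K_P(\theta_P(A))\bigr)\cup j^-\bigl(\theta_Q(B)\bigr)=\U(\Theta(I)).\qedhere\]
\end{proof}

\cref{cor:weyl,thm:bijection} prove \cref{thm:main} for all Weyl groups.

\section{Completing the Proof of \texorpdfstring{\cref{thm:main}}{the Main Theorem}}\label{sec:noncrystal}

It remains to find compatible families in types $I_2(m)$ and $H_3$. We specify $\theta_J(A)=\Pi(u)$ by writing $A\mapsto u$. In this notation, (C2) says that enlarging $P$ to $P\sqcup N$ multiplies $u$ on the right by $y_N$. Once the maps for proper subsets of $J$ are known, (C2) prescribes $\theta_J$ on the antichains that are not full. We must extend this prescription to an equivariant bijection.

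If the elements of $J$ commute pairwise, then $\Pan_J$ and $K_J$ are both set complementation in $J$, and we take $\theta_J(A)=(X\cap A)\cup((Y\cap J)\setminus A)$.

Suppose $J=\{s,t\}$ has type $I_2(m)$ with $m\geq3$, where $s\in X$ and $t\in Y$. The root poset consists of $s$ and $t$ below a chain with $m-2$ elements. The map $\Pan_J$ exchanges $\{s\}$ and $\{t\}$, and the other $m$ antichains form a single orbit. Kreweras complementation exchanges $e$ and $st$, and the $m$ reflections form a single orbit. Therefore,
\[\{s\}\mapsto st,\qquad\{t\}\mapsto e,\qquad\Pan_J^k(\emptyset)\mapsto(st)^kt\]
defines an equivariant bijection. It has the prescribed values on $\emptyset$, $\{s\}$, and $\{t\}$.

Finally, let $W=H_3$, where $s_1s_2$ has order $3$ and $s_2s_3$ has order $5$. We may take $X=\{s_2\}$, so $c=s_2s_1s_3$. The root poset has the following cover relations:
\begin{gather*}
s_1,s_2\lessdot p_2,\quad s_2,s_3\lessdot q_2,\quad p_2,q_2\lessdot p_3,\quad q_2\lessdot q_3,\quad p_3,q_3\lessdot p_4,\quad q_3\lessdot q_4,\\
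p_4\lessdot p_5,\quad p_4,q_4\lessdot q_5,\quad p_5,q_5\lessdot r_6\lessdot r_7\lessdot r_8\lessdot r_9.
\end{gather*}
The map $\Pan_S$ has four orbits. One is $\{\{s_2\},\{s_1,s_3\}\}$, and one consists of $\emptyset$ and the nine rank levels. Omitting braces, the other two are
\begin{gather*}
s_1\to s_2s_3\to s_1q_2\to p_2q_3\to p_3q_4\to p_4\to p_5q_4\to q_5\to p_5\to q_4\to s_1,\\
s_3\to s_1s_2\to s_3p_2\to q_2\to s_1q_3\to p_2q_4\to p_3\to q_3\to s_1q_4\to p_2\to s_3.
\end{gather*}
Write $K(u)=cu^{-1}$. Conjugation by $c$ splits the $15$ reflections into three orbits of size $5$, each containing one simple reflection \cite{Steinberg}. Hence, the orbits of $K$ on $\NC(W,c)$ are $\{e,c\}$ and three orbits of size $10$, each containing one simple reflection. Since $K(s_1s_3)=s_2$, there is a unique equivariant bijection with
\[\{s_2\}\mapsto c,\qquad\emptyset\mapsto s_1s_3,\qquad\{s_1\}\mapsto s_3,\qquad\{s_3\}\mapsto s_1.\]
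These four values are the ones prescribed by (C2). The other prescribed values are
\begin{gather*}
\{s_1,s_3\}\mapsto e,\qquad\{s_2,s_3\}\mapsto s_2s_1,\qquad\{s_1,s_2\}\mapsto s_2s_3,\qquad\{p_2\}\mapsto s_2s_1s_2s_3,\\
\{q_k\}\mapsto u_k:=(s_2s_3)^{k-1}s_2s_1\quad(k=2,3,4).
\end{gather*}
The first four hold because $K(c)=e$, $K(s_3)=s_2s_1$, $K(s_1)=s_2s_3$, and $K(s_2s_1s_2s_3)=s_1$. We have $K(u_k)=(s_2s_3)^ks_2$. In particular, $K(u_4)=s_3$, which handles $\{q_4\}$.

For $\{q_2\}$ and $\{q_3\}$, we need $K(u_2)=K^4(s_1)=c^2s_1c^{-2}$ and $K(u_3)=K^8(s_1)=c^4s_1c^{-4}$. Let $\varphi$ be the golden ratio. In the basis of simple roots, the vectors $c^k\alpha_{s_1}$ for $k=1,2,3,4$ are, up to sign,
\[(1,1,0),\qquad(0,\varphi,\varphi),\qquad(\varphi,\varphi,1),\qquad(0,1,\varphi).\]
The second and fourth are the roots of $(s_2s_3)^2s_2$ and $(s_2s_3)^3s_2$, as required. Thus, $H_3$ admits a compatible family, and \cref{thm:main} follows from \cref{thm:bijection}.

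\section{The Order of Rowmotion}\label{sec:order}

Throughout this section, $W$ is irreducible, and $h$ is its Coxeter number. We begin with an example showing that \cref{thm:main} reaches beyond the cases in which rowmotion has order $2h-2$.

\begin{example}\label{ex:D4}
Let $W=D_4$, with central simple root $\alpha_0$. The antichains $\{\alpha_0+\alpha_1,\alpha_2\}$, $\{\alpha_0+\alpha_2,\alpha_3\}$, and $\{\alpha_0+\alpha_3,\alpha_1\}$ in the upper half of $\widehat R$ generate three order ideals that form a rowmotion orbit. Altogether, the $84$ order ideals split into seven orbits of size $10$, four orbits of size $3$, and one orbit of size $2$. Thus, rowmotion on $\biCamb(D_4)$ has order $30$, whereas $2h-2=10$.
\end{example}

\begin{lemma}\label{lem:fixed}
If $n\geq2$, then the only elements of $\biCamb(W)$ fixed by $\row^2$ are the minimum and the maximum.
\end{lemma}

\begin{proof}
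We first show that $j^+(\beta)\neq j^-(\beta)$ when $\beta$ is not simple. The $c$-Cambrian class of $j^+(\beta)$ is join-irreducible with label $j^+(\beta)$, so its cone is $C_S(\{\beta\})$. By \eqref{eq:decomp} and \cref{lem:orthant}, this cone satisfies $v_s\leq0$ for $s\in X\cap\supp(\beta)$ and $v_s\geq0$ for $s\in Y$. Exchanging the roles of $X$ and $Y$, we see that the chamber $j^-(\beta)$ satisfies $v_s\leq0$ for $s\in Y\cap\supp(\beta)$. This last set is nonempty because $\supp(\beta)$ is connected and has at least two elements. Hence, the two chambers are distinct.

Suppose $x=x(P,F,H)$ is fixed by $\row^2$, and let $x'=\row(x)$. Then $\U(x')=\D(x)$ and $\D(x')=\U(x)$. A label determines the root that is crossed, so the cone of $x'$ is the negative of the cone of $x$. Consequently, the triple of $x'$ begins with $Q=S\setminus P$. By \cref{thm:structure}, each root $\beta$ defining a facet of $x$ has label $j^+(\beta)$ for one of $x$ and $x'$, and it has label $j^-(\beta)$ for the other. So all of these roots are simple.

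It follows that $C_P(F)=O_P$, so $F=X\cap P$ and $K_P(F)=Y\cap P$. Then $F=\Pi(x_P)$, and $K_P(F)=\Pi(x_Py_Px_P)$. Hence, $x_P$ preserves the span of $Y\cap P$, which forces $P$ to contain no edge of the Coxeter diagram. The same holds for $Q$. Since the diagram is connected, $P$ is $X$ or $Y$, and each choice gives only one triple. There are therefore at most two fixed points. Rowmotion exchanges the minimum and the maximum, so both are fixed by $\row^2$.
\end{proof}

\begin{lemma}\label{lem:survive}
Let $\mathcal O$ be an orbit of $K_S$. Suppose there are no $F\in\mathcal O$ and adjacent vertices $s\in X$ and $t\in Y$ with $t\in F$ and $s\in K_S(F)$. Then rowmotion on $\biCamb(W)$ has an orbit of size $|\mathcal O|$.
\end{lemma}

\begin{proof}
Let $F\in\mathcal O$. Write $F=F_0\cup(Y\cap Q)$ as in \eqref{eq:decomp}, with $S=P\sqcup Q$. By \eqref{eq:K}, we have $X\cap Q\subseteq K_S(F)$, so the hypothesis implies that $Q$ contains no edge. Therefore, $X\cap Q$ is positive in $\C_Q$, and $K_Q(X\cap Q)=Y\cap Q$. Let $x_F=x(P,F_0,X\cap Q)$. \cref{thm:structure} and \eqref{eq:K} give $\D(x_F)=j^+(F)$ and $\U(x_F)=j^+(K_S(F))$. Thus, the elements $x_F$ are distinct, and $\row(x_{K_S(F)})=x_F$.
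\end{proof}

\begin{lemma}\label{lem:typeD}
If $W=D_n$ with $n\geq4$, then rowmotion on $\biCamb(W)$ has an orbit whose size divides $2h$ and exceeds $2$.
\end{lemma}

\begin{proof}
Let $m=n-1$. Take an orthonormal basis $f_1,\ldots,f_m,z$, and extend the indices to $\mathbb Z$ by setting $f_{k+m}=-f_k$. Let $g_1,\ldots,g_m$ be the first $m$ terms of the sequence $f_0,f_1,f_{-1},f_2,f_{-2},\ldots$. As simple roots, take $\alpha_i=g_i-g_{i+1}$ for $1\leq i\leq n-2$, together with $g_m\pm z$. We may assume $\alpha_1\in X$. Then $x_S$ sends $f_k$ to $f_{1-k}$, $y_S$ sends $f_k$ to $f_{-k}$, and exactly one of them negates $z$. So $c(f_k)=f_{k+1}$ and $c(z)=-z$.

Each root orthogonal to $z$ has the form $f_a-f_b$ with $1\leq|a-b|\leq m-1$. Call $|a-b|$ its \dfn{width}. Width is preserved by $c$, and $\alpha_i$ has width $i$ for $i\leq n-2$.

Let $u\in W$ be the element that cycles $f_0\mapsto f_1\mapsto z\mapsto f_0$ and fixes $f_2,\ldots,f_{m-1}$. Then $u'=cu^{-1}$ cycles $z\mapsto f_2\mapsto\cdots\mapsto f_m\mapsto z$ and fixes $f_1$. The moved spaces have dimensions $2$ and $n-2$, so $u\in\NC(W,c)$. The roots in $\Mov(u)$ are the differences of $f_0,f_1,z$, and the roots in $\Mov(u')$ are the differences of $z,f_2,\ldots,f_m$. Since $c$ does not preserve $\Mov(u)$, the Kreweras orbit of $u$ has size greater than $2$. Its size divides $2h$. It remains to verify the hypothesis of \cref{lem:survive}.

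Suppose $w$ is in this orbit, and suppose $s\in X$ and $t\in Y$ are adjacent, with $\alpha_t\in\Mov(w)$ and $\alpha_s\in\Mov(cw^{-1})$. One of these two spaces is $c^k\Mov(u)$ for some $k$, and the other is the image of $\Mov(u')$ under a power of $c$. Neither contains a root of width $n-2$. So neither $s$ nor $t$ is the branch vertex $\alpha_{n-2}$, and hence both belong to $\{\alpha_1,\ldots,\alpha_{n-3}\}$. The one that lies in $c^k\Mov(u)$ must have width $1$. It follows that $\alpha_s=\alpha_1$, $\alpha_t=\alpha_2$, and $cw^{-1}=c^kuc^{-k}$.

From $f_0-f_1=\pm(f_k-f_{k+1})$, we deduce that $m$ divides $k$. Now $w=c^{k-1}u'c^{1-k}$, so the vectors in $\Mov(w)$ that are orthogonal to $z$ are the combinations of $f_1,\ldots,f_{m-1}$ with coefficient sum $0$. The root $\alpha_2=f_1+f_{m-1}$ is not of this form, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:order}
Let $W$ be a finite irreducible Coxeter group. If $W$ is of coincidental type, then rowmotion on $\biCamb(W)$ has order $2h-2$. Otherwise, its order does not divide $2h-2$.
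\end{theorem}

\begin{proof}
In the coincidental types, $\widehat R$ is a minuscule poset with $2h-3$ ranks (see \cite[Section~6]{DL}). Rowmotion on the order ideals of a minuscule poset with $r$ ranks has order $r+1$ \cite{RushShi}, so the first statement follows from \cref{thm:main}. For type $D_n$ with $n\geq4$, use \cref{lem:typeD} and the fact that $\gcd(2h,2h-2)=2$.

In each remaining type, $h-1$ is prime. If $\row^{2h-2}$ were the identity, then every orbit of $\row^2$ would have size $1$ or $h-1$. \cref{lem:fixed} would then imply that $|\biCamb(W)|\equiv2\pmod{h-1}$. The cardinalities computed in \cite{BR} show that this is false:
\[\begin{array}{c|ccccc}
W&E_6&E_7&E_8&F_4&H_4\\\hline
|\biCamb(W)|&1700&8872&54066&196&550\\
h-1&11&17&29&11&29\\
\text{remainder}&6&15&10&9&28
\end{array}\qedhere\]
\end{proof}

\section{Brauer Tree Algebras}\label{sec:brauer}

\subsection{Definitions and Known Results}
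We work with finite-dimensional modules over an algebraically closed field. Let $G$ be a plane tree with $n\geq1$ edges. Walking once around $G$, we traverse edges $i_1,\ldots,i_{2n}$, where the indices are taken modulo $2n$. Each edge occurs once with an even index and once with an odd index.

Form a quiver whose vertices are the edges of $G$, with an arrow $a_k\colon i_k\to i_{k+1}$ for the corner of $G$ passed between steps $k$ and $k+1$. The arrows for the corners at a fixed vertex of $G$ form an oriented cycle, which is a loop if the vertex is a leaf. So two such cycles start at each edge of $G$. The algebra $\Lambda_G$ is the path algebra modulo the relations $a_{k+1}a_k=0$ and the relations equating the two cycles at each edge. It is a symmetric algebra of finite representation type.

A general \dfn{Brauer tree algebra} also has an exceptional vertex, whose cycle is raised to a power called the multiplicity. Every block of a finite group with a nontrivial cyclic defect group is Morita equivalent to such an algebra. The lattice $\tors\Lambda$ of torsion classes does not depend on the multiplicity \cite{EJR}, so it suffices to study $\Lambda=\Lambda_G$.

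A \dfn{brick} is a module whose endomorphisms are scalars. A \dfn{semibrick} is a set of bricks with no nonzero maps between distinct members. No brick of $\Lambda$ is projective. Let $\Omega$ be the syzygy functor, and let $\sHom$ denote maps modulo those that factor through a projective module. We use the following known results.

\begin{enumerate}
\item[(B1)] The lattice $\tors\Lambda$ is semidistributive, and its join-irreducible elements correspond to bricks. Under this correspondence, $\D$ is a bijection from $\tors\Lambda$ to the set of semibricks \cite{Asai,DIRRT}.
\item[(B2)] For $\T\in\tors\Lambda$, there are an algebra $\Gamma$ and an equivalence $D^b(\Gamma)\to D^b(\Lambda)$ that sends the simple $\Gamma$-modules to the objects of $\D(\T)\sqcup\U(\T)[1]$. Indeed, these objects form the simple-minded collection of a two-term silting complex \cite{Asai,KY}, and silting complexes over a symmetric algebra are tilting \cite{AI}.
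\item[(B3)] An algebra $\Gamma$ that is derived equivalent to $\Lambda_G$ is Morita equivalent to $\Lambda_{G'}$ for some tree $G'$ with $n$ edges. The derived equivalence induces a triangle equivalence of the stable module categories, in which the shift is $\Omega^{-1}$ \cite{GR,Rickard}.
\item[(B4)] Let $P_i$ be the indecomposable projective module at $i$. The arrows give an exact periodic sequence $\cdots\to P_{i_{k+1}}\to P_{i_k}\to P_{i_{k-1}}\to\cdots$, known as \dfn{Green's walk} \cite{Green}. The cokernels $H_k$ of the maps $P_{i_{k+1}}\to P_{i_k}$ are called \dfn{hooks}. They are nonprojective and uniserial, and $\Omega H_k=H_{k+1}$. They are exactly the modules on the boundary of the stable Auslander--Reiten quiver \cite{GR}, so stable equivalences between these algebras preserve hooks.
\end{enumerate}

\subsection{Rowmotion and Green's Walk}
For a module $M$, let $d_k(M)=\dim\sHom(H_k,M)$. Applying $\Hom(-,M)$ to Green's walk shows that $d_k(M)$ is the dimension of the cohomology at position $k$ of the periodic complex
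\begin{equation}\label{eq:complex}
\cdots\longrightarrow M_{i_{k-1}}\xrightarrow{\ a_{k-1}\ }M_{i_k}\xrightarrow{\ a_k\ }M_{i_{k+1}}\longrightarrow\cdots.
\end{equation}
Each space $M_i$ occurs once in an even position and once in an odd position. Therefore,
\begin{equation}\label{eq:euler}
\sum_{k=1}^{2n}(-1)^kd_k(M)=0.
\end{equation}
For a semibrick $\mathcal B$, let $d_k(\mathcal B)=\sum_{B\in\mathcal B}d_k(B)$, and let $d(\mathcal B)=(d_1(\mathcal B),\ldots,d_{2n}(\mathcal B))$.

\begin{lemma}\label{lem:walk}
For all $\T\in\tors\Lambda$ and all $k$, we have $d_k(\D(\T))+d_{k+1}(\U(\T))=1$.
\end{lemma}

\begin{proof}
By (B2) and (B3), there is a stable equivalence from some $\Lambda_{G'}$ to $\Lambda$ that sends the simple modules to $\D(\T)\sqcup\Omega^{-1}\U(\T)$. By (B4), the hook $H_k$ is the image of a hook $H'$.

Let $S'$ be a simple $\Lambda_{G'}$-module. If a nonzero map $H'\to S'$ factored through a projective module, then $H'$ would surject onto the projective cover of $S'$. This is impossible because $H'$ is indecomposable and nonprojective. Hence, $\sHom(H',S')=\Hom(H',S')$. Since $H'$ has a simple top, we obtain $\sum_{S'}\dim\sHom(H',S')=1$. Transporting this identity to $\Lambda$ gives
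\[\sum_{B\in\D(\T)}\dim\sHom(H_k,B)+\sum_{B\in\U(\T)}\dim\sHom(H_k,\Omega^{-1}B)=1.\]
Finally, $\sHom(H_k,\Omega^{-1}B)\cong\sHom(\Omega H_k,B)=\sHom(H_{k+1},B)$.
\end{proof}

Let $V_n$ be the set of vectors in $\{0,1\}^{2n}$ whose alternating sum is $0$. By (B1), \eqref{eq:euler}, and \cref{lem:walk}, the map $d$ sends semibricks to $V_n$. Applying \cref{lem:walk} to $\row(\T)$ yields
\begin{equation}\label{eq:shift}
d_k(\D(\row(\T)))=1-d_{k+1}(\D(\T)).
\end{equation}

\begin{proposition}\label{prop:dbijection}
The map $d$ is a bijection from the set of semibricks of $\Lambda_G$ to $V_n$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, then the two semibricks are sent to $(0,0)$ and $(1,1)$. Assume $n\geq2$. Choose an edge $\ell$ incident to a leaf, say $\ell=i_p=i_{p+1}$, and let $S_\ell$ be the corresponding simple module.

Every vector in $V_n$ has two equal entries in cyclically consecutive positions, since otherwise its alternating sum would be $\pm n$. By \eqref{eq:shift}, rowmotion gives a bijection between the fibers of $d$ over $(\delta_k)_k$ and over $(1-\delta_{k+1})_k$. This operation moves a pair of equal consecutive entries by one position. It therefore suffices to show that each $\delta\in V_n$ with $\delta_p=\delta_{p+1}$ has exactly one preimage.

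The arrows at $\ell$ are the incoming arrow $a_{p-1}$, the loop $a_p$, and the outgoing arrow $a_{p+1}$. The loop spans the socle of $P_\ell$, so it acts as zero on every brick $B$. Hence, \eqref{eq:complex} gives
\[d_p(B)=\dim\operatorname{coker}(a_{p-1})=\dim\Hom(B,S_\ell),\qquad d_{p+1}(B)=\dim\ker(a_{p+1})=\dim\Hom(S_\ell,B).\]
Let $\mathcal M$ be the full subcategory of modules $M$ with $\Hom(M,S_\ell)=\Hom(S_\ell,M)=0$. A semibrick $\mathcal B$ satisfies $d_p(\mathcal B)=d_{p+1}(\mathcal B)=0$ if and only if it lies in $\mathcal M$.

If $d_p(\mathcal B)=d_{p+1}(\mathcal B)=1$, then there is a nonzero composite $B\twoheadrightarrow S_\ell\hookrightarrow B'$ with $B,B'\in\mathcal B$. This composite must be an isomorphism, so $S_\ell\in\mathcal B$. Thus, the semibricks with $d_p=d_{p+1}=1$ are obtained by adding $S_\ell$ to the semibricks in $\mathcal M$. Adding $S_\ell$ changes $d$ only in positions $p$ and $p+1$. So we may assume $\delta_p=\delta_{p+1}=0$.

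Let $G'$ be obtained from $G$ by deleting $\ell$ and its leaf. Let $\epsilon$ be the sum of the primitive idempotents at the edges other than $\ell$. Then $\epsilon\Lambda_G\epsilon=\Lambda_{G'}$, where $a_{p+1}a_{p-1}$ is the arrow for the new corner. The functor $M\mapsto\epsilon M$ is an equivalence from $\mathcal M$ to the category of $\Lambda_{G'}$-modules. Its inverse is the intermediate extension functor, which places the image of $a_{p+1}a_{p-1}$ at $\ell$. In particular, the semibricks in $\mathcal M$ correspond to the semibricks of $\Lambda_{G'}$.

On a brick in $\mathcal M$, the map $a_{p-1}$ is surjective, and $a_{p+1}$ is injective. Therefore, $a_{p+1}a_{p-1}$ has the same kernel as $a_{p-1}$ and the same image as $a_{p+1}$. By \eqref{eq:complex}, passing to $G'$ changes $d$ only by deleting the two zeros in positions $p$ and $p+1$. The induction hypothesis now shows that $\delta$ has exactly one preimage.
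\end{proof}

Let $\{0,1\}^{2n}_n$ be the set of words with $n$ zeros and $n$ ones, and let $\cyc(z_1z_2\cdots z_{2n})=z_2\cdots z_{2n}z_1$.

\begin{theorem}\label{thm:brauer}
Let $\Lambda$ be a Brauer tree algebra with $n$ simple modules. There is a bijection $\omega\colon\tors\Lambda\to\{0,1\}^{2n}_n$ such that $\omega\circ\row=\cyc\circ\,\omega$. Consequently, rowmotion on $\tors\Lambda$ has order $2n$ and has the same orbit structure as rowmotion on $\mathcal J([n]\times[n])$. Moreover, the triple $\bigl(\tors\Lambda,\row,\genfrac{[}{]}{0pt}{}{2n}{n}_q\bigr)$ exhibits the cyclic sieving phenomenon.
\end{theorem}

\begin{proof}
We may assume $\Lambda=\Lambda_G$. Let the $k$-th letter of $\omega(\T)$ be $d_k(\D(\T))$ if $k$ is even and $1-d_k(\D(\T))$ if $k$ is odd. Complementing the odd positions is a bijection from $V_n$ to $\{0,1\}^{2n}_n$, so $\omega$ is a bijection by (B1) and \cref{prop:dbijection}. Equation \eqref{eq:shift} says that $\omega(\row(\T))=\cyc(\omega(\T))$. The map $\cyc$ has order $2n$ and is conjugate to rowmotion on $\mathcal J([n]\times[n])$ via the Stanley--Thomas word \cite{PR}. Its cyclic sieving phenomenon is \cite[Theorem~1.1]{RSW}.
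\end{proof}

\section{Future Directions}\label{sec:future}

The bijection $\Theta$ does not preserve down-degree, so \cref{cor:homomesy} does not transfer automatically to doubled root posets. We expect that the orbit sums nevertheless agree, as they do for alt $\nu$-Tamari lattices \cite{Adenbaum}.

\begin{conjecture}
For every Weyl group of rank $n$, the down-degree statistic is homomesic for rowmotion on $\mathcal J(\widehat R)$, with average $n/2$.
\end{conjecture}

In the coincidental types, this follows from the homomesy for minuscule posets \cite{RushWang}. It also holds for the orbits in \cref{ex:D4}.

\cref{thm:main} shows that the two orbit structures in type $D_n$ agree, but it does not compute them. It would be interesting to know how quickly the order of rowmotion on $\biCamb(D_n)$ grows with $n$.

Finally, Green's walk is defined for every Brauer graph algebra, with one closed walk for each face of the graph. It is natural to ask for an analogue of \cref{thm:brauer} for all Brauer graph algebras that have finitely many torsion classes.

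\end{document}
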